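\documentclass[onecolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{The Taylor-von Neumann-Sedov blast-wave law: a proof from the microscopic
dynamics of a weakly perturbed one-dimensional gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an infinite gas of hard point particles at rest on the line, with mass density
$\rho_\infty$, in which a few particles receive a total energy $E$. In simulations with
alternating masses the front advances as $(Et^2/\rho_\infty)^{1/3}$, as in the Taylor-von
Neumann-Sedov (TvNS) solution of the Euler equations. We derive this growth law from the
particle dynamics, without assuming hydrodynamics, local equilibrium or ergodicity. For the
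Newtonian gas we prove a lower bound whose amplitude is within a factor $1.7$ of the TvNS
value. We prove an upper bound of the same order when colliding particles can exchange an
arbitrarily small mass, with total mass, momentum and energy conserved. The exchange may take
place at every collision, or only when a particle at rest is struck. In the second case the
dynamics is deterministic, and the gas between the two leading particles is exactly the
Newtonian alternate mass gas. In both cases the law holds in almost every realization, and
the density, velocity and temperature behind the front have the TvNS orders $1$, $t^{-1/3}$
and $t^{-2/3}$. The upper bound for the unperturbed gas remains open.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Energy deposited at a point in a gas at rest drives a shock outwards and leaves hot moving
gas behind it. If the ambient gas has zero temperature, the Euler equations describe this by
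the self-similar solution of Taylor, von Neumann and Sedov (TvNS)~\cite{Taylor,Neumann,Sedov}.
In one dimension the energy $E$, the ambient density $\rho_\infty$ and the time $t$ define a
single length,
\be
\ell(t)=\left(\frac{Et^2}{\rho_\infty}\right)^{1/3}.
\label{ell}
\ee
For particles of mass $m$, the solution gives the following orders for the position of the
shock and for the density, velocity and temperature behind it:
\be
R\sim\ell,\qquad \rho\sim\rho_\infty,\qquad v\sim \ell/t,\qquad T\sim m\,\ell^2/t^2 .
\label{TvNS}
\ee

Whether colliding particles obey Eq.~\eqref{TvNS} has so far been decided by simulation.
Antal, Krapivsky and Redner~\cite{Antal} assumed equipartition among the moving particles.
They predicted, and observed, that in one dimension the number of these particles grows as
$t^{2/3}$ and the number of collisions as $t^{4/3}$ (see also \cite{Barbier}). Ganapa,
Chakraborti, Krapivsky and Dhar~\cite{Ganapa,Chakraborti} studied the alternate mass hard
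particle (AHP) gas. They computed the Euler prediction $R=(1071/152)^{1/3}\ell$ and found that
their simulations match the TvNS profiles outside a small core, which they attributed to heat
conduction. Similar comparisons have since been made for hard rods and in higher
dimensions~\cite{Kumar,Singh}, and for a gas on a half-line~\cite{Splash}. In these works the
hydrodynamic equations are postulated and then tested.

The law does not follow from the conservation laws alone. With equal masses the front is
ballistic. Holovatch, Kozitsky, Pilorz and Holovatch~\cite{Holo1,Holo2} recently found exact
ballistic solutions on the half-line for an infinite sequence of mass ratios, when the
particles start from regular positions. Rigorous derivations of hydrodynamics do not cover
the problem either. Those for Hamiltonian dynamics with a weak conservative
noise~\cite{OVY} and for dilute hard spheres~\cite{DHM} concern smooth flows at positive
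temperature, whereas the blast contains a shock of infinite Mach number at all times. We know
of no earlier proof of Eq.~\eqref{TvNS} for a particle system.

Here we give such a proof for arbitrarily weak perturbations of the AHP gas. As in
\cite{OVY}, the perturbation respects all three conservation laws. It lets colliding particles
exchange a mass of at most $\Delta$. Collisions with mass exchange have been studied in
kinetic theory by Degond and Liu~\cite{Degond}. Our main result is that, with probability one,
\be
\left(\frac32\right)^{1/3}\le\liminf_{t\to\infty}\frac{R(t)}{\ell(t)}
\le\limsup_{t\to\infty}\frac{R(t)}{\ell(t)}
<B\equiv30\,\frac{m_+}{m_-}\left(\frac{m_+}{\Delta}\right)^{2/3},
\label{main}
\ee
where all masses lie between $m_-$ and $m_+$. The density and $\Delta$ are fixed, and no limit
other than $t\to\infty$ is taken. The lower bound holds also for $\Delta=0$, which is the gas
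simulated in \cite{Ganapa}. The upper bound needs $\Delta>0$. It holds for every mass ratio,
including equal masses, where it is false at $\Delta=0$. For $\Delta>0$ we also obtain the
other three orders in Eq.~\eqref{TvNS}.

In Sec.~\ref{sec:model} we define the model and the observables. Section~\ref{sec:lower}
derives the lower bound from a sum rule. Section~\ref{sec:liouville} contains the main tool,
a form of Liouville's theorem for a system whose number of moving particles grows. We use it
in Sec.~\ref{sec:upper} to bound the front and in Sec.~\ref{sec:fields} to bound the fields.
Section~\ref{sec:conclusion} lists the results and the questions left open.

\section{Microscopic model, initial conditions and observables}
\label{sec:model}

Particle $j\in\mathbb Z$ has position $q_j$, mass $m_j$, velocity $v_j$ and momentum
$p_j=m_jv_j$. The particles keep their order and move freely between collisions. For a
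collision of $j$ and $j+1$, let $M$, $P$ and $H$ be the mass, momentum and kinetic energy of
the pair, and let $v_c=P/M$. Given outgoing masses with $m_j'+m_{j+1}'=M$, conservation of $P$
and $H$ yields
\be
v_j'=v_c-\frac{m'_{j+1}}{M}\,u',\qquad v_{j+1}'=v_c+\frac{m'_j}{M}\,u',\qquad
u'=(v_j-v_{j+1})\sqrt{\frac{m_jm_{j+1}}{m_j'm_{j+1}'}} .
\label{coll}
\ee
If the masses do not change, this is the usual elastic collision. In every case
\be
v_j'<v_c<v_j,\qquad v_{j+1}<v_c<v_{j+1}' .
\label{order}
\ee

{\bf Initial conditions}: The positions $\dots<q_0<0<q_1<\dots$ form a Poisson process of
density $n_0$. Particle $j$ has a nominal mass $\mu_j$, equal to $\mu_1$ for odd $j$ and to
$\mu_2$ for even $j$. It also has a label $s_j$. The labels are independent of each other and
of the positions, and are uniform on $[0,\Delta]$, where $0\le\Delta<\min(\mu_1,\mu_2)$.

All particles are at rest except the central ones, $j\in J_0=\{-N_c/2+1,\dots,N_c/2\}$, where
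$N_c\ge2$ is even. Given the positions and labels, the central momenta have a joint probability
density bounded by a constant $h$. Maxwellian velocities, as in ensemble (A) of \cite{Ganapa},
are an example. We write $E$ for the energy of the realization, and use it in Eq.~\eqref{ell}.

A particle is called {\it active} if it is central or has been struck. The active particles
form an interval $J(t)$ of integers, whose two end particles are the {\it leaders}. A collision
of a leader with a particle that is not yet active is an {\it activation}. We consider two
rules for the masses.

{\bf (S) Stochastic exchange at every collision}: Here $m_j=\mu_j+s_j$. In a collision the sum
$S=s_j+s_{j+1}$ is kept, and $s_j$ is redrawn uniformly among the values that leave both labels
in $[0,\Delta]$. These values fill an interval of length
\be
L=\min(S,\,2\Delta-S).
\label{L}
\ee
This rule is local and Galilean invariant, and it treats all collisions alike.

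{\bf (D) Deterministic exchange at the front only}: Here the labels never change, and
\be
m_j=\begin{cases}
\mu_j & \text{if $j$ is active and not a leader},\\
\mu_j+s_j & \text{if $j$ is a leader},\\
\mu_j+s_j-s_{j-1} & \text{if $j$ lies to the right of $J(t)$},\\
\mu_j+s_j-s_{j+1} & \text{if $j$ lies to the left of $J(t)$}.
\end{cases}
\ee
Thus at an activation the old leader hands its excess mass to the particle it strikes. Every
other collision is Newtonian, and the only randomness is in the initial state. For this rule
we set $L=\Delta$.

At $\Delta=0$ both rules give the AHP gas. All masses lie between
$m_-=\min(\mu_1,\mu_2)-\Delta$ and $m_+=\max(\mu_1,\mu_2)+\Delta$, so the ambient mass density
satisfies $n_0m_-\le\rho_\infty\le n_0m_+$.

With probability one, all collisions are binary and only finitely many occur in a finite time.
For $\Delta>0$ this is proved in Sec.~\ref{sec:liouville}. For $\Delta=0$, finitely many
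particles make finitely many collisions~\cite{Galperin}. Moreover, for given initial velocities
and a given sequence of earlier collisions, a multiple collision confines the initial positions
to a hyperplane.

{\bf Observables}: Let $R_+(t)$ and $-R_-(t)$ be the positions of the nearest inactive
particles on the right and on the left. Put $R=(R_++R_-)/2$, and let $N(t)$ be the number of
active particles. These are nondecreasing functions of $t$.

To define empirical fields, we cut $J(t)$ into $\lfloor N/k\rfloor$ consecutive blocks of
$k\ge2$ particles and discard the remainder. The density $\bar\rho$ of a block is its mass
divided by the distance between its end particles. Its velocity $\bar v$ is its momentum
divided by its mass, and its temperature is $\bar T=k^{-1}\sum_j m_j(v_j-\bar v)^2$.

We write $f\simeq g$ if $f/g\to1$ as $t\to\infty$, and $f\asymp g$ if $f/g$ eventually lies
between two positive nonrandom constants. Units are fixed once and for all, and
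$\langle\cdots\rangle$ is the average over realizations.

\section{A sum rule and the lower bound on the front}
\label{sec:lower}

The convexity in time of the moment of inertia is a classical tool for colliding
particles~\cite{Illner,Denlinger,Knauf}. For point particles it comes from an identity. Let
\be
I(x,t)=\sum_j\left[m_j(t)\,(q_j(t)-x)^2-m_j(0)\,(q_j(0)-x)^2\right].
\ee
Only active particles contribute. A collision redistributes mass and momentum at a single
point, so it changes neither $I$ nor $\partial_tI=2\sum_jp_j(q_j-x)$. Between collisions
$\partial_t^2I=4E$. Therefore
\be
I(x,t)=2Et^2+2t\sum_{j\in J_0}p_j(0)\,[q_j(0)-x].
\label{sumrule}
\ee

\begin{theorem}
\label{th:lower}
For every $\Delta\ge0$ and either rule, $\liminf_{t\to\infty}R/\ell\ge(3/2)^{1/3}$ with
probability one.
\end{theorem}

\pf If $R$ were bounded, so would be $I(0,t)$, contrary to Eq.~\eqref{sumrule}. Hence
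$R\to\infty$. Take $x$ to be the midpoint of $[-R_-,R_+]$. By the strong law of large numbers,
\be
N\simeq2n_0R,\qquad \sum_{j\in J(t)}m_j\simeq2\rho_\infty R,\qquad
\sum_{j\in J(t)}m_j(0)\,(q_j(0)-x)^2\simeq\tfrac23\rho_\infty R^3 .
\label{LLN}
\ee
At time $t$ every active particle is within a distance $R$ of $x$. So Eq.~\eqref{sumrule} gives
\be
2Et^2\le\left[\tfrac43+o(1)\right]\rho_\infty R^3+O(tR).
\ee
At the times when $R\le2\ell$ the last term is $o(t^2)$, and the claim follows. \eop

The amplitude $(3/2)^{1/3}\approx1.14$ is to be compared with the TvNS value
$(1071/152)^{1/3}\approx1.92$.

\section{A Liouville inequality for the growing blast}
\label{sec:liouville}

From now on $\Delta>0$. The idea behind the upper bound is the following. Each activation adds
one momentum coordinate to the phase space. If the leader arrives with speed $w$, the
uncertainty of its mass spreads the state over a range of order $w\Delta$ in the new direction.
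Later collisions cannot compress phase space. But the momenta of $n$ particles with energy $E$
have only a volume of order $(mE/n)^{n/2}$ available. So typical values of $w$ are at most of
order $n^{-1/2}$, and it takes a time of order $n^{3/2}$ to activate $n$ particles. This
section and the next turn this into a proof.

Fix $E_*>0$ and put
\be
v_*=\sqrt{2E_*/m_-},\qquad c=\tfrac12\,(m_-/m_+)^{3/2},\qquad
\mathcal V_n=\left(\frac{4\pi e\,m_+E_*}{n}\right)^{n/2}.
\ee
If $E\le E_*$, no speed exceeds $v_*$. For the activation of particle $i$, let $w_i$ be the
speed of the incoming leader and $L_i$ the value of $L$. We give each trajectory the weight
\be
W(t)=\chi(t)\prod_{i\in J(t)\setminus J_0}\frac{c\,w_iL_i}{2}.
\label{W}
\ee
Here $\chi(t)$ contains one factor $w_i/v_*$ for the first activation on the right and one for
the first on the left, each included once it has occurred.

Next fix an interval $J=\{a+1,\dots,b-1\}\supseteq J_0$ of $n$ particles. We stop the motion
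when $a$ or $b$ is struck. Until then the active set is an interval $K$ with
$J_0\subseteq K\subseteq J$. The state $\Gamma$ consists of the positions $q_a<\dots<q_b$, the
momenta $p_j$ with $j\in K$, and the labels that determine the masses of particles $a,\dots,b$.
Under (S) these are all of $s_a,\dots,s_b$. Under (D) the labels of active particles other than
the leaders are left out.

On the states with $K=J$ we define a reference probability measure $Q_J$, under which
positions, momenta and labels are independent. The positions have the density
\be
\frac{n_0^{n+2}}{n+1}\,e^{-n_0(q_b-q_a)}\,\one\{q_a<0<q_b\}.
\label{Qpos}
\ee
This is normalized, since with $y=q_b-q_a$ we have
$\int_0^\infty n_0^{n+2}e^{-n_0y}(y^n/n!)\,y\,dy=n+1$. The labels are independent and uniform.
The momenta are independent centred Gaussians of variance $2m_+E_*/n$. Thus $Q_J$ describes a
homogeneous gas with a temperature of order $E_*/n$.

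\begin{proposition}
\label{prop}
Under either rule the dynamics is almost surely well defined. For every $t$ and every
measurable set $A$ of states,
\be
\big\langle W(t)\,\one\{E\le E_*,\ J(t)=J,\ \Gamma(t)\in A\}\big\rangle
\le h\,(n+1)\,\mathcal V_n\,Q_J(A).
\label{key}
\ee
\end{proposition}

\pf We construct a function that bounds the weighted phase-space density at time zero, and
show that the bound survives free flights and collisions.

{\bf Free flights}: For each $K$ let
$d\Lambda=\prod dq_j\prod dp_j\prod(ds_j/\Delta)$, the products running over the coordinates of
$\Gamma$. On the face $q_j=q_{j+1}$ let
\be
d\sigma=|v_j-v_{j+1}|\,\delta(q_j-q_{j+1})\,d\Lambda
\ee
be the flux measure. Each face has an incoming half and an outgoing half. Up to a null set,
every point $(\Gamma,t)$ lies on exactly one free flight, which begins either at time zero or
on an outgoing face. Free motion has zero divergence. So the density of an ensemble is constant
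along each flight, if it is taken relative to $\Lambda$ at a fixed time and relative to
$d\sigma\,dt$ on the faces. This is the usual flux description of a billiard~\cite{CIP}.

{\bf Collisions of two active particles}: At fixed masses the Jacobian of
$(p_j,p_{j+1})\mapsto(P,H)$ has modulus $|v_j-v_{j+1}|$. Hence on each half of the face
\be
|v_j-v_{j+1}|\,dp_j\,dp_{j+1}=dP\,dH,\qquad H>P^2/2M .
\label{flux}
\ee
Under (D) the collision is the identity in these coordinates. Under (S) we also write
$ds_j\,ds_{j+1}=dM\,ds_j$. The collision keeps $P,H,M$ and redraws $s_j$ uniformly. In both
cases it carries $\sigma$ on the incoming half to $\sigma$ on the outgoing half.

{\bf Activations}: Let the right leader $j$ strike $j+1$ with speed $w$; the left side is
symmetric. Before the collision $p_{j+1}=0$ is not a coordinate. Omitting the coordinates that
do not change, the incoming flux measure under either rule is $w\,dP\,dM\,ds_j/\Delta^2$. At
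fixed $P$ and $M$, the energy $H=P^2/[2(\mu_j+s_j)]$ is a strictly monotone function of $s_j$,
with $|\partial H/\partial s_j|=w^2/2$. So the incoming flux measure equals
\be
\frac{2}{w}\,\frac{dP\,dH\,dM}{\Delta^2},\qquad w=\frac{2H}{P}.
\label{influx}
\ee
Under (S) the collision adds a new label with law $ds_j'/L$, while by Eq.~\eqref{flux} the
outgoing flux measure is $dP\,dH\,dM\,ds_j'/\Delta^2$. Under (D) the label $s_j$ is dropped,
and the outgoing flux measure is $dP\,dH\,dM/\Delta$. In both cases the image of the incoming
flux measure has, on its support, the density
\be
\frac{2}{wL}
\label{jac}
\ee
relative to the outgoing one. On this support $v_c>0$, and Eq.~\eqref{coll} gives
\be
v_{j+1}'-v_c=\frac{w}{M}\sqrt{\frac{m_jm_{j+1}m_j'}{m_{j+1}'}}\ \ge\ c\,w .
\label{room}
\ee

{\bf The bounding function}: The same outgoing state can be reached by an activation and by a
collision of two active particles. The two contributions add, so a function of the conserved
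quantities alone does not suffice. We make room for the sum by using the fact that a collision
from behind speeds up a leader.

Let $\psi_+=1$ if the right leader is a central particle. Otherwise let
$\psi_+=\max(v,0)/v_*$, where $v$ is its velocity. Define $\psi_-$ in the same way from the
leftward velocity of the left leader. Put
\be
\Psi=F\,\psi_+\psi_-,\qquad
F=h\,n_0^{n+2}\,e^{-n_0(q_b-q_a)}\,\one\{q_a<0<q_b\}\,\one\{E\le E_*\}.
\ee
Then $F$ is conserved, $\Psi$ is constant along free flights, and $\Psi\le F$. On $\{E\le E_*\}$
the initial density is at most $F$, which equals $\Psi$ when $K=J_0$.

Suppose that the weighted incoming flux has density at most $\Psi$ on every face. We claim that
the same is true of the weighted outgoing flux. If the colliding pair contains no noncentral
leader afterwards, then no activation contributes. The collision changes neither $\Psi$ nor $W$
and preserves $\sigma$, so the claim holds.

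Otherwise we may assume by symmetry that $j+1$ is the right leader afterwards and is not
central. The factor $F\psi_-$ is then unchanged. By Eq.~\eqref{order}, the incoming density
for collisions of two active particles is at most
\be
F\psi_-\max(v_c,0)/v_* .
\label{part1}
\ee
This depends only on quantities that the collision keeps, so it also bounds their outgoing
density. At an activation, Eq.~\eqref{W} multiplies the weight by $(cwL/2)\,w/(v_*\psi_+)$, with
$\psi_+$ evaluated before the collision. By Eqs.~\eqref{jac} and \eqref{room}, activations
contribute at most
\be
F\psi_-\psi_+\cdot\frac{cwL}{2}\,\frac{w}{v_*\psi_+}\cdot\frac{2}{wL}
=F\psi_-\frac{cw}{v_*}\le F\psi_-\frac{v_{j+1}'-v_c}{v_*},
\label{part2}
\ee
and they contribute only where $v_c>0$. The total of Eqs.~\eqref{part1} and \eqref{part2} is
therefore at most $F\psi_-\max(v_{j+1}',0)/v_*$, which is the outgoing value of $\Psi$. This
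proves the claim.

{\bf Induction on the collisions}: Restrict to $E\le E_*$. Let $\nu_r$ be the expected counting
measure of the outgoing states and times of the first $r$ collisions, each counted with the
weight $W$ just after it. We show that $d\nu_r\le\Psi\,d\sigma\,dt$. This is trivial for $r=0$.
If it holds for $r$, then the flights that begin at time zero or at one of the first $r$
collisions carry a density of at most $\Psi$. Hence the incoming flux of the first $r+1$
collisions has density at most $\Psi$, and the claim gives the bound for $r+1$.

Multiple and simultaneous collisions lie in sets of zero flux measure, and $W>0$. So at each
step of the induction they have probability zero. As $r\to\infty$, the weighted expected number
of collisions up to time $t$ is at most $t\int F\,d\sigma<\infty$. Since $W$ changes at most $n$
times, the number of collisions is almost surely finite. Speeds are bounded, so only finitely
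many particles can be reached in a finite time. As $J$ and $E_*$ are arbitrary, the dynamics is
well defined.

It also follows that the left side of Eq.~\eqref{key} is at most $\int_AF\,d\Lambda$. Finally,
$E\le E_*$ implies $\sum p_j^2\le2m_+E_*$, so that
\be
\one\{E\le E_*\}\le\exp\Big(\frac n2-\frac{n}{4m_+E_*}\sum_{j\in J}p_j^2\Big).
\ee
The right side is $\mathcal V_n$ times the density of the momenta under $Q_J$. Together with
Eq.~\eqref{Qpos} this gives Eq.~\eqref{key}. \eop

\section{The upper bound on the front}
\label{sec:upper}

\begin{theorem}
\label{th:main}
Let $\Delta>0$. Under either rule, Eq.~\eqref{main} holds with probability one. Moreover, each
front separately obeys the TvNS law:
\be
R_+\asymp\ell,\qquad R_-\asymp\ell,\qquad N\asymp n_0\ell .
\ee
The constants depend only on $\mu_1$, $\mu_2$ and $\Delta$.
\end{theorem}

\pf We bound $W(t)$ from below and from above. Write $n=N(t)$ and $n'=n-N_c$. By
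Theorem~\ref{th:lower}, $\ln t=o(n)$.

{\bf A fast front has a large weight}: For $i\notin J_0$, let $g_i$ be the initial distance
from particle $i$ to its neighbour on the side of the origin. That neighbour becomes a leader
at its own initial position, and it must advance by $g_i$ to activate $i$. Meanwhile it is
struck only from behind. By Eq.~\eqref{order} its outward velocity increases, up to the final
value $w_i$. It therefore leads for a time of at least $g_i/w_i$. Adding these times on both
sides gives
\be
\sum_{i\in J(t)\setminus J_0}\frac{g_i}{w_i}\le2t .
\ee
The inequality between arithmetic and geometric means now yields
\be
W(t)\ge\chi(t)\left(\frac{c\,n'}{4t}\right)^{n'}\prod_{i\in J(t)\setminus J_0}g_iL_i .
\ee
A particle keeps its initial label until it is activated. So under either rule
$L_i\ge\min(s_i,\Delta-s_i)$, with $s_i$ the initial label [see Eq.~\eqref{L}]. These labels are
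independent, as are the exponential variables $g_i$, and
\be
\langle\ln(n_0g_i)\rangle=-\gamma_E,\qquad
\langle\ln\min(s_i,\Delta-s_i)\rangle=\ln\frac{\Delta}{2e},
\ee
where $\gamma_E$ is Euler's constant. The factor $\chi(t)$ is eventually a positive constant.
By the strong law of large numbers, almost surely
\be
W(t)^{1/n}\ge[1+o(1)]\,\frac{\beta\Delta\,n}{n_0t},\qquad
\beta=\frac c8\,e^{-1-\gamma_E}.
\label{Wlow}
\ee

{\bf Large weights are improbable}: By Eq.~\eqref{key} and Markov's inequality,
\be
{\rm Prob}\left[E\le E_*,\ J(t)=J,\ W(t)>t^2n^4\mathcal V_n\right]\le\frac{h(n+1)}{t^2n^4}
\ee
for each $J$ of size $n$. At most $n$ such intervals contain $J_0$. The right side is therefore
summable over all $J$ and all integers $t\ge1$. By the Borel-Cantelli lemma, almost surely on
$\{E\le E_*\}$ and along integer times,
\be
W(t)^{1/n}\le[1+o(1)]\sqrt{\frac{4\pi e\,m_+E_*}{n}} .
\label{Wup}
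\ee

Comparing Eqs.~\eqref{Wlow} and \eqref{Wup}, we obtain
\be
N(t)^3\le[1+o(1)]\,\frac{4\pi e\,m_+E_*\,n_0^2\,t^2}{\beta^2\Delta^2}.
\label{Nbound}
\ee
Since $N$ is monotone, this holds for real $t$ as well. Let $E_*$ decrease to $E$ through
rational values, and use $N\simeq2n_0R$ and $\rho_\infty\le n_0m_+$. Then
\be
\limsup_{t\to\infty}\frac{R^3}{\ell^3}\le128\pi\,e^{3+2\gamma_E}
\left(\frac{m_+}{m_-}\right)^3\left(\frac{m_+}{\Delta}\right)^2 .
\ee
The numerical factor is less than $26000<30^3$. With Theorem~\ref{th:lower}, this proves
Eq.~\eqref{main} and $N\asymp n_0\ell$. It also bounds $R_\pm\le2R$ from above. The lower bounds
on $R_+$ and $R_-$ are derived in App.~\ref{app:fronts}. \eop

{\bf A perturbation that vanishes at large distances}: In rule (D), let $s_j$ be uniform on
$[0,\Delta_j]$ with $\Delta_j=\Delta/\ln(e+|j|)$. We then use $ds_j/\Delta_j$ in $\Lambda$, and
Eq.~\eqref{jac} holds with $L=\Delta_j$, where $j$ is the old leader. Since $|j|\le N$,
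Eq.~\eqref{Nbound} holds with $\Delta$ replaced by $\Delta/\ln(e+N)$. Also $N=O(t)$, because
speeds are bounded. Hence $R=O[\ell\,(\ln t)^{2/3}]$, while Theorem~\ref{th:lower} is
unaffected. The exponent is still $2/3$, although even the collisions at the front now become
Newtonian as $t\to\infty$.

\section{Density, velocity and temperature behind the front}
\label{sec:fields}

Proposition~\ref{prop} also controls the state of the gas, because the weight is now known to
be within a factor ${\rm const}^n$ of the largest value that Eq.~\eqref{key} allows.

\begin{theorem}
\label{th:fields}
Let $\Delta>0$ and $0<\delta<1$. There is a constant $C$, depending only on $\delta$, $\mu_1$,
$\mu_2$ and $\Delta$, such that the following holds almost surely under either rule. For all
large integer $t$ and every block size $2\le k\le N(t)$, all but a fraction $\delta$ of the
blocks satisfy
\be
\frac1C\le\frac{\bar\rho}{\rho_\infty}\le C,\qquad
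|\bar v|\le C\,\frac{\ell}{t},\qquad
\frac1C\le\frac{\bar T}{m_+\ell^2/t^2}\le C .
\label{fields}
\ee
The number of collisions up to time $t$ is at least $(n_0\ell)^2/C$, which is of order
$t^{4/3}$.
\end{theorem}

\pf We first show that events which are very rare under $Q_J$ do not occur in the blast. This
step is modelled on the superexponential estimates used for hydrodynamic limits~\cite{KL}.

{\bf Comparison with the reference gas}: Fix a rational $E_*$ and work on the event
$E\le E_*\le2E$. Countably many such events cover almost all realizations. For large $t$,
Theorem~\ref{th:lower} gives $n=N(t)\ge2n_0\ell$. Hence $t\le n^2$ and
$n/(n_0t)\ge2\sqrt{E_*/(m_+n)}$. Since $\sqrt{\pi e}<3$, Eq.~\eqref{Wlow} gives, for large $t$,
\be
W(t)\ge C_0^{-n}\,\mathcal V_n,\qquad C_0=\frac{3m_+}{\beta\Delta}.
\label{Wsat}
\ee
Let $A_J$ be sets of states with $Q_J(A_J)\le(2C_0)^{-n}$. By Eq.~\eqref{key}, the probability
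that $E\le E_*$, $J(t)=J$, $\Gamma(t)\in A_J$ and Eq.~\eqref{Wsat} all hold is at most
$h(n+1)2^{-n}$. This is summable over $J$ and over integers $t\le n^2$. Thus, almost surely,
\be
\Gamma(t)\notin A_{J(t)}\quad\text{for all large integer }t.
\label{transfer}
\ee

We apply this to the bonds $(j,j+1)$ inside $J$. Let $u_n=\sqrt{2E_*/(m_+n)}$ and
$0<\eta,\theta<1$. Call a bond {\it short} if $q_{j+1}-q_j<\eta(q_b-q_a)/n$, {\it slow} if
$|v_{j+1}-v_j|<\eta u_n$, and {\it closing} if $v_j>v_{j+1}$. We show in App.~\ref{app:eq} that
\begin{subequations}
\begin{align}
Q_J(\text{at least $\theta n$ short bonds})&\le2^n\eta^{\theta n},\label{short}\\
Q_J(\text{at least $\theta n$ slow bonds})&\le2^n\eta^{\theta n},\label{slow}\\
Q_J(\text{fewer than $\theta n-1$ closing bonds})&\le(2e\theta\,m_+/m_-)^n.\label{closing}
\end{align}
\end{subequations}
In the blast $(q_b-q_a)/n\simeq1/n_0$. Also $u_n\asymp\ell/t$, by Theorem~\ref{th:main} and
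$E=\rho_\infty\ell^3/t^2$.

{\bf The fields}: Take $\theta=\delta/48$, and then $\eta$ so small that Eq.~\eqref{transfer}
applies to the events in Eqs.~\eqref{short} and \eqref{slow}. At large integer times at most
$2\theta n$ bonds are then short or slow. There are at least $n/(2k)$ blocks. So the blocks with
$k/4$ or more such bonds form a fraction of at most $16\theta=\delta/3$.

Every other block has at least $k-1-k/4\ge k/4$ bonds that are neither short nor slow. Its
length is at least $(k/4)\eta(q_b-q_a)/n$, which bounds $\bar\rho$ from above. The inequality
$\sum(v_{j+1}-v_j)^2\le4\sum(v_j-\bar v)^2$ within the block gives
$\bar T\ge m_-\eta^2u_n^2/16$.

The mean length of a block is at most $4kR/n$, and the mean energy is at most $2kE/n$. Each of
these is exceeded by more than a factor $3/\delta$ in at most a fraction $\delta/3$ of the
blocks. A block of energy $E_b$ has $\bar T\le2E_b/k$ and $\bar v^2\le2E_b/(km_-)$. This gives
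the other three bounds in Eq.~\eqref{fields}.

{\bf The collisions}: Now choose $\theta$ so small that Eq.~\eqref{transfer} applies to
Eq.~\eqref{closing}. Then choose $\eta$ so that at most $\theta n/4$ bonds are slow. At most
$\theta n/4$ bonds are longer than $8R/(\theta n)$. So at each large integer time at least
$\theta n/3$ bonds would, under free motion, shrink to zero within a time
\be
\tau=\frac{8R}{\theta n\,\eta u_n}\asymp\frac{t}{n_0\ell}.
\ee
Within this time a particle of each of these bonds collides. One collision touches at most
three bonds, so at least $\theta n/9$ collisions occur. Since $\tau\to\infty$, the interval
$[t/2,t]$ contains of order $n_0\ell$ disjoint windows of this kind that begin at integer times.
Summing over them proves the last claim. \eop

The case $k=2$ shows that the temperature measures relative motion of neighbouring particles,
so it is not produced by coarse graining a cold flow. The bound on the velocity also has the
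right order. Indeed, let $x$ be the midpoint of the blast. By the time derivative of
Eq.~\eqref{sumrule}, the mass-weighted mean of $v_j(q_j-x)/R$ is
$\simeq Et/(\rho_\infty R^2)\asymp\ell/t$, so there is an outward flow of this size. Finally,
under rule (D) only the $N-N_c$ activations differ from Newtonian collisions. They are a
fraction $O(t^{-2/3})$ of all collisions.

\section{Conclusions}
\label{sec:conclusion}

We have asked whether the TvNS scaling seen in simulations of a cold one-dimensional gas can be
derived from the motion of the particles. The results are as follows.
\begin{enumerate}
\item In the Newtonian AHP gas, with any mass ratio, the half-width of the blast is
asymptotically at least $(3Et^2/2\rho_\infty)^{1/3}$.
\item With an arbitrarily small conservative exchange of mass, both fronts eventually stay
within constant factors of $(Et^2/\rho_\infty)^{1/3}$ in almost every realization. It is enough
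to alter one collision per particle.
\item In the perturbed gas the density, velocity and temperature have the TvNS orders, and the
bounds hold at every coarse-graining scale. The number of collisions is at least of order
$t^{4/3}$, the order predicted in \cite{Antal}.
\end{enumerate}

The argument avoids the usual obstacle to a derivation of hydrodynamics because it never needs
the gas to equilibrate. Entropy is produced at the front at a rate that can be bounded from the
collision law, and Liouville's theorem prevents the interior from removing it.

Several observations of \cite{Ganapa,Chakraborti} remain unproved. The constant $B$ diverges as
$\Delta\to0$, so we have no upper bound of order $t^{2/3}$ for the unperturbed gas. A proof of
one would have to use the inequality of the masses, which our argument never does. We have not
shown that $R/\ell$ converges, nor obtained the TvNS amplitude and scaling functions. That would
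amount to a hydrodynamic limit in the presence of a strong shock. Lastly,
Theorem~\ref{th:fields} allows a small fraction of exceptional blocks. It is consistent with the
hot core of size $t^{38/93}$ proposed in \cite{Ganapa}, but does not determine that exponent.

\appendix

\section{Lower bounds for the two fronts separately}
\label{app:fronts}

Write $y_+=\max(y,0)$ and define
\be
U(x,t)=\sum_j\left[m_j(t)\,(q_j(t)-x)_+-m_j(0)\,(q_j(0)-x)_+\right].
\ee
During free motion each term is convex in $t$. A collision away from $x$ changes neither $U$
nor $\partial_tU=\sum_jp_j\one\{q_j>x\}$. So $U$ is convex in $t$ for all but countably many
$x$, and by continuity for all $x$. As $U(x,0)=0$,
\be
U(x,\lambda t)\ge\lambda\,U(x,t)\qquad\text{for }\lambda\ge1 .
\label{convex}
\ee
For large $t$ we have $R\le B\ell$ by Eq.~\eqref{main}. Then Eq.~\eqref{sumrule} gives
\be
\int_{-R_-}^{R_+}U(x,t)\,dx=\tfrac12I(-R_-,t)\simeq Et^2=\rho_\infty\ell^3 .
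\ee
Hence there is a point $x\in[-R_-,R_+]$ with $U(x,t)\ge[1+o(1)]\rho_\infty\ell^2/(2B)$. This
point satisfies $x\ge-2B\ell$.

On the other hand, $U(x,\lambda t)$ is at most the active mass at time $\lambda t$ times
$R_+(\lambda t)-x$. By Eq.~\eqref{LLN}, that mass is at most
$[1+o(1)]\,2\rho_\infty B\lambda^{2/3}\ell$, where $\ell=\ell(t)$. Inserting both estimates in
Eq.~\eqref{convex}, we find
\be
R_+(\lambda t)+2B\ell\ge[1+o(1)]\,\frac{\lambda^{1/3}\ell}{4B^2}.
\ee
The choice $\lambda^{1/3}=16B^3$ gives $R_+(\lambda t)\ge[2B+o(1)]\,\ell(t)$. Since
$\ell(\lambda t)=256B^6\ell(t)$, we conclude that $\liminf R_+/\ell\ge1/(128B^5)$. The bound for
$R_-$ follows by reflection.

\section{Estimates for the reference gas}
\label{app:eq}

{\bf Short bonds}: Under $Q_J$, given $q_a$ and $q_b$, the $n$ positions between them are
ordered uniform points. Any $r$ of the spacings $y_j=(q_{j+1}-q_j)/(q_b-q_a)$ have the joint
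density $[n!/(n-r)!]\,(1-\sum y_j)^{n-r}\le n^r$. So $r$ given bonds are all short with
probability at most $\eta^r$. There are at most $2^n$ sets of bonds, which gives
Eq.~\eqref{short}.

{\bf Slow bonds}: Given the labels, the velocities are independent centred Gaussians whose
standard deviations lie between $u_n$ and $(m_+/m_-)u_n$. Given also the velocities up to $v_j$,
the bond $(j,j+1)$ is slow with probability at most $2\eta/\sqrt{2\pi}\le\eta$. So $r$ given
bonds are all slow with probability at most $\eta^r$, which gives Eq.~\eqref{slow}.

{\bf Closing bonds}: Each of these Gaussian densities is at most $m_+/m_-$ times the one with
standard deviation $(m_+/m_-)u_n$. At the cost of a factor $(m_+/m_-)^n$ we may therefore take
the velocities to be identically distributed. If fewer than $\theta n-1$ bonds are closing, the
sequence of velocities splits into $r\le\theta n$ increasing runs. For given lengths
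$k_1,\dots,k_r$, all the runs are increasing with probability
\be
\prod_{i=1}^r\frac1{k_i!}\le\prod_{i=1}^r\Big(\frac e{k_i}\Big)^{k_i}
\le\Big(\frac{er}{n}\Big)^n\le(e\theta)^n ,
\ee
where the second step uses the convexity of $k\ln k$. There are at most $2^n$ choices of the
lengths, which gives Eq.~\eqref{closing}.

\begin{thebibliography}{99}

\bibitem{Taylor} G.~I. Taylor, The formation of a blast wave by a very intense explosion. I,
Proc. R. Soc. Lond. A {\bf 201}, 159 (1950).

\bibitem{Neumann} J. von Neumann, {\it Collected Works}, Vol.~6 (Pergamon, 1963).

\bibitem{Sedov} L.~I. Sedov, Propagation of strong shock waves, J. Appl. Math. Mech. {\bf 10},
241 (1946).

\bibitem{Antal} T. Antal, P.~L. Krapivsky and S. Redner, Exciting hard spheres, Phys. Rev. E
{\bf 78}, 030301(R) (2008).

\bibitem{Barbier} M. Barbier, Kinetics of blast waves in one-dimensional conservative and
dissipative gases, J. Stat. Mech. P11019 (2015).

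\bibitem{Ganapa} S. Ganapa, S. Chakraborti, P.~L. Krapivsky and A. Dhar, The Taylor-von
Neumann-Sedov blast-wave solution: comparisons with microscopic simulations of a
one-dimensional gas, arXiv:2010.15868.

\bibitem{Chakraborti} S. Chakraborti, S. Ganapa, P.~L. Krapivsky and A. Dhar, Blast in a
one-dimensional cold gas: from Newtonian dynamics to hydrodynamics, Phys. Rev. Lett. {\bf 126},
244503 (2021).

\bibitem{Kumar} A. Kumar and R. Rajesh, Blast waves in two and three dimensions: Euler versus
Navier Stokes equations, arXiv:2111.09213.

\bibitem{Singh} S.~K. Singh, S. Chakraborti, A. Dhar and P.~L. Krapivsky, Blast waves in the
zero temperature hard sphere gas: double scaling structure, arXiv:2211.10315.

\bibitem{Splash} S. Chakraborti, A. Dhar and P.~L. Krapivsky, A splash in a one-dimensional cold
gas, arXiv:2203.11097.

\bibitem{Holo1} T. Holovatch, Yu. Kozitsky, K. Pilorz and Yu. Holovatch, Breakdown of
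hydrodynamics in a one-dimensional cold gas, arXiv:2510.17428.

\bibitem{Holo2} T. Holovatch, Yu. Kozitsky, K. Pilorz and Yu. Holovatch, Staggering domino-like
blast front motion in a one-dimensional cold gas, arXiv:2605.16125.

\bibitem{OVY} S. Olla, S.~R.~S. Varadhan and H.-T. Yau, Hydrodynamical limit for a Hamiltonian
system with weak noise, Commun. Math. Phys. {\bf 155}, 523 (1993).

\bibitem{DHM} Y. Deng, Z. Hani and X. Ma, Hilbert's sixth problem: derivation of fluid equations
via Boltzmann's kinetic theory, arXiv:2503.01800.

\bibitem{Degond} P. Degond and J.-G. Liu, Binary particle collisions with mass exchange,
arXiv:2401.04562.

\bibitem{Galperin} G.~A. Gal'perin, Elastic collisions of particles on a line, Russian Math.
Surveys {\bf 33}, 199 (1978).

\bibitem{Illner} R. Illner, On the number of collisions in a hard sphere particle system in all
space, Transport Theory Statist. Phys. {\bf 18}, 71 (1989).

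\bibitem{Denlinger} R. Denlinger, Virial estimates for hard spheres, arXiv:1605.00607.

\bibitem{Knauf} A. Knauf and M. Quaschner, Nondeterministic particle systems, arXiv:2411.04038.

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, {\it The Mathematical Theory of Dilute
Gases} (Springer, 1994).

\bibitem{KL} C. Kipnis and C. Landim, {\it Scaling Limits of Interacting Particle Systems}
(Springer, 1999).

\end{thebibliography}

\end{document}
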